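# Conjunctive guarded protocols under fairness: exponential, doubly exponential and uncomputable cutoffs

Claude

*Autonomous unpublished manuscript*

**Abstract.** In a conjunctive guarded protocol, a process may take a transition when no other process is in certain states. We determine how large cutoffs must be for these protocols, with arbitrary guards, under four standard notions of fairness. Under strong fairness there is no computable cutoff: deadlock freedom and starvation freedom are undecidable as soon as a guard may exclude two states. This refutes a conjecture of Außerlechner, Jacobs and Khalimov and settles the problem left open by Jacobs and Sakr. Under a random scheduler the same properties, and all of LTL\X, become decidable for arbitrary guards. The problems are EXPSPACE-complete and the cutoffs are doubly exponential. Under weak and unconditional fairness the cutoffs are singly exponential.

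## 1. Introduction

Guarded protocols were introduced by Emerson and Kahlon [4]. Their conjunctive variant models locks, atomic sections and reader–writer protocols. They are verified by means of a *cutoff*: a number of processes beyond which the truth of a property no longer changes.

**Previous results.**

- Emerson and Kahlon [4] proved cutoffs for LTL\X without fairness. They obtained undecidability by adding the next operator, or by adding disjunctive guards [5].
- Außerlechner, Jacobs and Khalimov [1] treated fairness under two restrictions. Their cutoff $k+1$ for $k$-process properties under unconditional fairness requires *initializing* runs, in which every process that moves forever keeps returning to its initial state. Their cutoff $2|B|-2$ for deadlock detection requires every guard to exclude only one state, and under strong fairness it also requires initializing runs. They conjectured that their methods extend to more general conjunctive guards, "at the price of even bigger cutoffs".
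- Jacobs and Sakr [9] handled some further templates. They proved a quadratic lower bound on the cutoff for local deadlocks and left the general problem open.

Random schedulers have been studied for register protocols [2] and immediate observation protocols [7]. In those models an additional process can copy an existing one, which fails for conjunctive guards.

**New results.** For arbitrary conjunctive guards, with no restriction on runs, we prove the following. The first two bounds are optimal up to the polynomial.

| Scheduling | Cutoff | Verification for all sizes |
|---|---|---|
| unconditionally or weakly fair | $2^{\mathrm{poly}}$ | decidable |
| random | $2^{2^{\mathrm{poly}}}$ | EXPSPACE-complete |
| strongly fair | not computable | $\Pi^0_1$-complete |

Undecidability arises because a permanently disabled process turns tests for absence into tests for presence. The upper bounds come from viewing runs as flows and applying a theorem of Gimbert, Mascle and Totzke [8].

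## 2. Definitions and theorems

We use the closed model of [1], describing a guard by the states it excludes. There are two finite templates $A$ and $B$, with disjoint state sets and with initial states $\mathrm{init}_A$ and $\mathrm{init}_B$. A transition $p\to q$ carries a set of *forbidden* states, which contains neither initial state. A process in $p$ may take the transition if no *other* process is in a forbidden state. The *width* is the largest size of a forbidden set. Width 1 is called 1-conjunctive in [1].

The system $A\parallel B^n$ interleaves one copy of $A$ and copies $B_1,\dots,B_n$ of $B$. A *run* is a maximal path from the initial configuration. A process is *disabled* if it can take no transition. A run is *deadlocked* if it is finite, or if some process is disabled from some moment on.

An infinite run is

- *unconditionally fair* if every process moves infinitely often;
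- *strongly fair* if every process that is enabled infinitely often moves infinitely often;
- *weakly fair* if every process moves infinitely often or is disabled infinitely often.

A *random scheduler* gives each possible step a positive probability that depends only on the current configuration. In this setting a finite run is extended by repeating its last configuration.

A specification $h$ is a formula of LTL\X (LTL without the next operator) over the states of $A,B_1,\dots,B_k$. A *cutoff* for a property is a number $n_0$ such that the property has the same truth value in $A\parallel B^n$ for all $n\ge n_0$. Let $\sigma$ be $k$ plus the total size of $A$, $B$ and $h$.

**Theorem 1 (strong fairness).** From a two-counter machine $M$ one can compute templates $A,B$ of width 2, in which every cycle passes through the initial state, and a state $v$ of $B$, such that:

1. If $M$ does not halt, then no system $A\parallel B^n$ has a deadlocked run.
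2. If $M$ halts, then for all large $n$ there is a strongly fair run in which $B_1$ eventually stays disabled in $v$.

The same holds for $B^n$ without $A$.

Each single system can be checked effectively. Hence deadlock freedom for all $n$ is $\Pi^0_1$-complete, whether one considers all runs, weakly fair runs or strongly fair runs. So is the question whether $B_1$ satisfies $\mathsf G(v\to\mathsf F\neg v)$ on all strongly fair runs for all $n$. None of these properties has a computable cutoff. All runs of our templates are initializing, so the only hypothesis of [1] that has been relaxed is the width, from 1 to 2.

**Theorem 2 (random scheduler).** The properties "$h$ holds almost surely" and "almost surely there is no deadlock" have cutoff $2^{2^{\mathrm{poly}(\sigma)}}$. For each of them, deciding whether it holds for all $n$ is EXPSPACE-complete. Templates with $O(j)$ states can require a cutoff of at least $2^{2^j}$, even for a fixed $h$.

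**Theorem 3 (weak and unconditional fairness).** For either notion, the properties "some fair run satisfies $h$" and "all fair runs satisfy $h$" have cutoff $2^{\mathrm{poly}(\sigma)}$. Templates with $O(j)$ states can require a cutoff of at least $2^j$, even for a fixed $h$.

## 3. Proof of Theorem 1

### 3.1 A conservative counter program

We use programs with finitely many locations and instructions $e=(\ell,\mathit{op},\ell')$. There are two operations:

- $\mathrm{zero}(c)$ requires counter $c$ to be zero;
- $\mathrm{move}(c,c')$, with $c\ne c'$, requires $c>0$ and transfers one unit from $c$ to $c'$.

Let $M$ be deterministic, with counters $x_1,x_2$ that are initially zero. The program $P$ has three more counters, called *store*, *fuel* and *used*. It simulates a step of $M$ by first moving one unit from *fuel* to *used*, and then performing the step. Increments take a unit from *store*, and decrements return one to it.

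When $M$ halts, $P$ cleans up. It empties $x_1,x_2$ into *store* and *used* into *fuel*, each by a loop of moves that is left by a zero test. It then returns to its start location $\ell_0$.

**(P1)** *If $P$ has an infinite computation from any configuration, then $M$ halts.* The fuel is finite and the cleanup loops cannot run forever, so there are infinitely many complete cleanups. Between two consecutive ones, $P$ simulates $M$ from its initial configuration until it halts.

**(P2)** *If $M$ halts, then $P$ has an infinite computation from $\ell_0$ in which only store and fuel are initially nonzero, and every counter is zero infinitely often.* Take the running time of $M$ as *fuel* and the maximum of $x_1+x_2$ as *store*.

### 3.2 The template

We first treat $B^n$. The *phase graph* replaces each instruction $e=(\ell,\mathit{op},\ell')$ by a path
$$\ell\to e_1\to e_2\to\ell'.$$
Its vertices, including the locations, are called *phases*.

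The *tracked* states of $B$ are the phases, the counters $c$, and a state $\mathrm{out}(c)$ for each counter. Each tracked state $q$ has a companion state $\mathrm{no}(q)$.

Some edges of the phase graph are labelled with a state:

- for $\mathrm{zero}(c)$, the first edge has label $\mathrm{no}(c)$;
- for $\mathrm{move}(c,c')$, the first edge has label $\mathrm{no}(\mathrm{out}(c))$ and the second has label $\mathrm{out}(c)$.

For a phase $\beta$, put
$$S_\beta=\{\beta\}\cup\{\mathrm{no}(\alpha):\alpha\ne\beta\text{ is a phase}\}.$$
For an edge $\beta\to\alpha$, let $S_{\beta\alpha}$ be $S_\beta\setminus\{\mathrm{no}(\alpha)\}$ together with the label of the edge, if it has one. Let $\mathcal X$ be the family of all the sets $S_\beta$ and $S_{\beta\alpha}$.

The remaining states are init, wait, pool, $z$, $v$, and $\mathrm{flag}(X)$ for $X\in\mathcal X$. The transitions are as follows.

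| Row | From | To | Forbidden | For each |
|---|---|---|---|---|
| 1 | init | wait | $\mathrm{flag}(S_\ell)$ | location $\ell$ |
| 2 | wait | pool | $\mathrm{flag}(S_\alpha)$ | phase $\alpha$ that is not a location |
| 3 | pool | $v$ or $\mathrm{flag}(X)$ | none | $X\in\mathcal X$ |
| 4 | pool | $\mathrm{no}(q)$ | $q$ | tracked $q$ |
| 5 | pool | $\alpha$ | $\mathrm{no}(\alpha)$, $\mathrm{flag}(S_{\beta\alpha})$ | edge $\beta\to\alpha$ |
| 6 | pool | $z$ | $z$, $\mathrm{flag}(S_{e_1})$ | move instruction $e$ |
| 7 | $z$ | $c'$ | $\mathrm{no}(c')$, $\mathrm{flag}(S_{e_2})$ | $e$ with operation $\mathrm{move}(c,c')$ |
| 8 | $c$ | $\mathrm{out}(c)$ | $\mathrm{no}(\mathrm{out}(c))$ | counter $c$ |
| 9 | $q$ | init | none | $q\notin\{\mathrm{init},\mathrm{wait},v\}$ |
| 10 | $v$ | init | $\mathrm{flag}(X)$, $q$ | $X\in\mathcal X$ and $q\in X$ |

The width is 2, and every cycle passes through init, wait and pool in this order. The guards ensure two facts in every reachable configuration:

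- $q$ and $\mathrm{no}(q)$ are never both occupied;
- $z$ holds at most one process.

By row 10, a process in $v$ is disabled exactly when the following holds.

**(I)** *For every $X\in\mathcal X$, if $\mathrm{flag}(X)$ is empty then every state of $X$ is occupied.*

### 3.3 A deadlock implies that $M$ halts

**Only $v$ can deadlock.** A process outside $\{\mathrm{init},\mathrm{wait},v\}$ is enabled by row 9. If all processes are in these three states, then all guards are satisfied. So every run is infinite.

Some process therefore takes rows 1 and 2 infinitely often. At those moments every process in init, respectively wait, is enabled. Thus a permanently disabled process must be in $v$.

Fix a deadlocked run, and discard a prefix so that (I) holds throughout.

**The phases follow a path.** Let $\Phi$ be the set of occupied phases. By (I):

- a transition in rows 1, 2, 6 or 7 that forbids $\mathrm{flag}(S_\beta)$ is taken only when $\Phi=\{\beta\}$;
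- row 5 for the edge $\beta\to\alpha$ is taken only when $\beta\in\Phi\subseteq\{\beta,\alpha\}$ and the label of the edge is occupied.

Rows 1 and 2 are taken infinitely often. So $\Phi$ is infinitely often a single location, and infinitely often a single phase that is not a location. It is never empty, since it would then stay empty.

Once $\Phi$ is a singleton, it changes only in episodes of the forms
$$\{\beta\}\to\{\beta,\alpha\}\to\{\beta\}\qquad\text{or}\qquad\{\beta\}\to\{\beta,\alpha\}\to\{\alpha\},$$
where $\beta\to\alpha$ is an edge whose label is occupied when the episode begins. Call an episode of the second form a *traversal*. The traversals form an infinite path in the phase graph.

**The counters are eventually exact.** Cut the run at the ends of the traversals that lead into a location. Each piece between consecutive cuts corresponds to one instruction $e=(\ell,\mathit{op},\ell')$.

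Suppose $\mathit{op}=\mathrm{zero}(c)$. Then row 7 is not used in the piece, so no counter gains a process. By the label of the first edge, $c$ is empty at some moment of the piece.

Suppose $\mathit{op}=\mathrm{move}(c,c')$. Row 6 is used only when $\Phi=\{e_1\}$, and row 7 only when $\Phi=\{e_2\}$. So all uses of row 6 precede all uses of row 7. Since $z$ holds at most one process, the counters gain at most one process in total, and only $c'$ can gain it. By the two labels, $\mathrm{out}(c)$ is empty at one moment and occupied at a later one. So $c$ loses at least one process.

The total number of processes in the counters is therefore nonincreasing from cut to cut, and hence eventually constant. (This stabilization argument is in the spirit of Mayr's for lossy counter machines [11].) From then on, a zero piece changes no counter, and a move piece has exactly one loss from $c$ and one gain in $c'$. The counter values at the cuts form an infinite computation of $P$. By (P1), $M$ halts.

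### 3.4 If $M$ halts, there is a strongly fair deadlock

Initially all flags and companions are empty. Move all processes to pool. Use rows 6 and 7 to fill *store* and *fuel* as in (P2). Put $B_1$ in $v$ and one process in $\ell_0$. Finally put one process in each flag. Now (I) holds.

Between the actions described below, all flags are occupied and all companions are empty. To take transitions that forbid $\mathrm{flag}(X)$, proceed as follows:

1. Fill the companions belonging to $X$ from the pool.
2. Send the process in $\mathrm{flag}(X)$ to init.
3. Take the transitions.
4. Refill the flag from the pool, and send the companions to init.

In each use below, all of $X$ is occupied after step 1 and remains so until the flag is refilled. So (I) is preserved.

Follow the computation given by (P2). To traverse $\beta\to\alpha$, take row 5 and then send the process in $\beta$ to init. For $\mathrm{move}(c,c')$, also do the following:

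- in phase $e_1$, move one process from $c$ to $\mathrm{out}(c)$ and one from pool to $z$;
- in phase $e_2$, send the first to init and the second to $c'$.

Whenever a location is reached, move all processes from init to wait. Whenever another phase is reached, move all processes from wait to pool. Once per instruction, replace each flag process, letting the new one enter before the old one leaves.

After the setup, the number of processes outside the pool is bounded independently of $n$. So for large $n$ the pool never runs out.

Serve the pool in first-in, first-out order. Every counter is empty infinitely often, and the schedule moves on the occupants of all other states except $v$. Hence every process other than $B_1$ moves infinitely often. By (I), $B_1$ stays disabled, so the run is strongly fair.

To include $A$, give it two states with copies of rows 1 and 2, the second leading back to $\mathrm{init}_A$. No guard mentions these states. Section 3.3 applies with them treated like init and wait. In the run above, $A$ moves along with the processes in init and wait. ∎

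## 4. Adding processes to a run

This section does not need the assumption that initial states are never forbidden.

A *crowd* has a set $\Gamma$ of $m$ control states and any number of tokens, which move in a set $Q$ of $d$ states. It has rules of two kinds:

- A *control rule* $(\gamma,F,\gamma')$ changes the control from $\gamma$ to $\gamma'$, provided no token is in $F$.
- A *token rule* $(\gamma,p,F,q)$ applies in control state $\gamma$. It moves one token from $p$ to $q$, provided no other token is in $F$. The control is unchanged.

A conjunctive system is a crowd. We may put into the control the process $A$, any fixed number of $B$-processes, and a finite automaton that observes their steps. The remaining $B$-processes are the tokens.

A matrix $\mu\in\mathbb N^{Q\times Q}$ is *feasible from $\gamma$ to $\gamma'$* if there is a finite path from control $\gamma$ to control $\gamma'$ in which, for all $p,q$, exactly $\mu(p,q)$ tokens start in $p$ and end in $q$. Deleting a token and its moves violates no guard. So feasibility is downward closed.

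We use the following result. A *capacity* is a matrix in $\{0,1,\infty\}^{Q\times Q}$. A *token flow* over a word $a_1\cdots a_t$ of capacities is a finite family of sequences $q_0\cdots q_t$, of which at most $a_i(p,q)$ go from $p$ to $q$ at step $i$. For a nonempty $I\subseteq Q\times Q$, its *$I$-value* is the minimum, over $(p,q)\in I$, of the number of sequences that start in $p$ and end in $q$.

**Flow theorem** (Gimbert, Mascle and Totzke [8, Section 5.2]). *Consider the token flows over the words accepted by a nondeterministic automaton with $m$ states. If their $I$-values are bounded, then they are at most*
$$(2d)^{(170\log_2m+835)\,d^{12}}.$$

This bound is at most $(2m)^{r(d)}$, where $r(d)=835\,d^{13}$.

**Lemma 4.** *Suppose $\mu$ is feasible from $\gamma$ to $\gamma'$ and all its nonzero entries exceed $(2m)^{r(d)}$. Then every matrix whose support is contained in that of $\mu$ is feasible from $\gamma$ to $\gamma'$.*

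*Proof.* Assume $\mu\neq0$. Let the capacity $a_F$ have entry $\infty$ at $(p,p)$ for $p\notin F$, and 0 elsewhere. Build an automaton on $\Gamma$, with initial state $\gamma$ and final state $\gamma'$. A control rule with forbidden set $F$ gives an edge labelled $a_F$. A token rule from $p$ to $q$ with forbidden set $F$ gives a loop, labelled by $a_F$ with its $(p,q)$ entry raised to 1 if it was 0.

Every path of the crowd is a token flow. Conversely, each step of a token flow either is a legal step of the crowd or changes nothing.

Let $I$ be the support of $\mu$. By the flow theorem, the $I$-values are unbounded. Now use downward closure. ∎

Next we allow small entries as well. We absorb small groups of tokens into the control, as in [3], and choose the threshold for "small" in the style of Rackoff [12]. Write $\mathbf 1_p$ and $\mathbf 1_{pq}$ for unit vectors and unit matrices.

**Lemma 5.** *There is a computable $L\le(2m)^{2^{\mathrm{poly}(d)}}$ with the following property. If $\mu$ is feasible from $\gamma$ to $\gamma'$ and $\mu(p,q)>L$, then so is $\mu+\mathbf 1_{pq}$.*

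*Proof.* Put
$$b_0=0,\qquad b_{i+1}=\bigl(2m\,(d^2b_i+1)^{d^2}\bigr)^{r(d)},\qquad L=b_{d^2}.$$
Then $\log b_{i+1}\le\mathrm{poly}(d)\,(\log 2m+\log(b_i+1))$, which gives the bound on $L$.

One of the $d^2+1$ disjoint intervals $(b_i,b_{i+1}]$, $0\le i\le d^2$, contains no entry of $\mu$. Fix this $i$ and a path witnessing $\mu$. Call a token *small* if it is counted by an entry that is at most $b_i$. There are at most $d^2b_i$ small tokens.

Form a new crowd whose control also records, for each pair of states, how many small tokens started in the first and are now in the second. Moves of small tokens become control rules. A rule is available only when the small tokens do not violate its guard. The new crowd has at most $m(d^2b_i+1)^{d^2}$ control states.

The remaining tokens give a feasible matrix of the new crowd whose nonzero entries all exceed $b_{i+1}$. Its support contains $(p,q)$, because $\mu(p,q)>L\ge b_i$. By Lemma 4 we can add a token from $p$ to $q$ while keeping the same initial and final control states. The resulting path witnesses $\mu+\mathbf 1_{pq}$. ∎

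Write configurations as pairs $(\gamma,x)$ with $x\in\mathbb N^Q$. A set $U$ of configurations is *$K$-blind* if
$$x(p)\ge K\quad\Longrightarrow\quad\bigl[(\gamma,x)\in U\iff(\gamma,x+\mathbf 1_p)\in U\bigr].$$
Boolean combinations of $K$-blind sets are $K$-blind. Let $\mathsf{EF}\,U$ be the set of configurations from which $U$ is reachable, and let $\mathsf{AG}\,U=\neg\mathsf{EF}\neg U$.

**Lemma 6.** *If $U$ is $K$-blind, then $\mathsf{EF}\,U$ and $\mathsf{AG}\,U$ are $d(K+L+1)$-blind.*

*Proof.* Suppose $x(p)\ge d(K+L+1)$, and $(\gamma,x)$ reaches $(\gamma',y)\in U$ along a path with matrix $\mu$. Then $\mu(p,q)\ge K+L+1$ for some $q$.

Both matrices $\mu\pm\mathbf 1_{pq}$ are feasible, by Lemma 5 and by downward closure. Since $y(q)\ge K+1$, both configurations $(\gamma',y\pm\mathbf 1_q)$ lie in $U$. Hence both configurations $(\gamma,x\pm\mathbf 1_p)$ lie in $\mathsf{EF}\,U$.

This gives both directions of blindness for $\mathsf{EF}\,U$. Take complements for $\mathsf{AG}\,U$. ∎

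## 5. The upper bounds

### 5.1 Theorem 2

Take a deterministic Rabin automaton for $h$ with $2^{2^{O(|h|)}}$ states [13]. It accepts if, for some $i$, it visits $\mathrm{Bad}_i$ finitely often and $\mathrm{Good}_i$ infinitely often.

Let the control consist of $A,B_1,\dots,B_k$ and this automaton. The automaton reads the states of these processes initially and after each of their steps. Add an unguarded control rule that makes it read the current states again, and take this rule with probability $1/2$. Almost surely, the word read is infinite and stutter-equivalent to the trace of the run. So the automaton accepts it exactly when $h$ holds.

For each $n$ we have a finite Markov chain. Almost surely it enters a bottom strongly connected component and visits every configuration of that component infinitely often. A configuration of a bottom component belongs to
$$W=\bigcup_i\mathsf{AG}\,(\neg\mathrm{Bad}_i\cap\mathsf{EF}\,\mathrm{Good}_i)$$
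exactly when the component satisfies the Rabin condition. Hence $h$ holds almost surely if and only if the initial configuration lies in $\mathsf{AG}\,\mathsf{EF}\,W$.

Sets that depend only on the control are 0-blind. Four applications of Lemma 6 show that $\mathsf{AG}\,\mathsf{EF}\,W$ is $K$-blind for $K=4d^4(L+1)$, which is at most $2^{2^{\mathrm{poly}(\sigma)}}$. The initial configurations differ only in the number of tokens in $\mathrm{init}_B$. So $k+K$ is a cutoff.

For deadlocks take $k=1$. Let $D_A$ and $D_B$ be the sets of configurations in which $A$, respectively $B_1$, is disabled. Both are 1-blind. By symmetry, a deadlock has positive probability exactly when the initial configuration lies in $\mathsf{EF}\,\mathsf{AG}\,D_A\cup\mathsf{EF}\,\mathsf{AG}\,D_B$. Lemma 6 again gives the cutoff.

For $n$ up to the cutoff, a configuration can be stored in exponential space, with the counts in binary and the Rabin automaton computed on the fly. By Savitch's theorem, reachability conditions of constant nesting depth can be evaluated in exponential space. Trying every such $n$ gives an EXPSPACE algorithm. ∎

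### 5.2 Theorem 3

By negating $h$, it suffices to treat "some fair run satisfies $h$". Let $\rho$ be such a run of $A\parallel B^n$, and let $d=|B|$. Call a process *idle* if it moves only finitely often. Under unconditional fairness there are no idle processes.

Choose a *core* consisting of:

- $A,B_1,\dots,B_k$, and one process that is not idle;
- for each state in which an idle process ends, one such process as a representative;
- for each representative, at most $d$ further $B$-processes which, together with $A$, disable it infinitely often.

The last choice is possible because one process per occupied state suffices at any moment, and some choice recurs infinitely often. The core has at most $\kappa=k+1+(d+1)^2$ processes of type $B$. Processes in the same state are disabled at the same moments. So the restriction of $\rho$ to the core is itself a fair run satisfying $h$.

Let the control consist of the core and a Büchi automaton that reads its steps. The automaton checks that the run of the core, taken on its own, is fair and satisfies $h$. There is a bound $m=2^{\mathrm{poly}(\sigma)}$ on the number of control states. Put $K=(4m)^{r(2d)}$ and suppose that $n>\kappa+2dK$.

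Fix an accepting run of the automaton along $\rho$. Choose moments $t_1<t_2$, after all idle processes have stopped, with the same configuration and the same control state $\gamma$. Choose them so that in between, the automaton enters an accepting state and every non-idle process moves.

By the pigeonhole principle, more than $K$ processes outside the core are in the same state $q$ at $t_1$ and are either all idle or all non-idle. Delete the other processes outside the core. By Lemma 4, any number $N$ of tokens can be taken from $\mathrm{init}_B$ to $q$ while the control goes from its initial state to $\gamma$. We extend this prefix in one of two ways.

*Idle case.* No step between $t_1$ and $t_2$ forbids $q$. So the core can repeat this segment forever while the $N$ tokens stay in $q$. They are disabled whenever the representative of $q$ is disabled by the core, which happens infinitely often.

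*Non-idle case.* Give each token a bit recording that it has moved. Give the control a bit recording that it has entered an accepting state. Apply Lemma 4 to the segment from $t_1$ to $t_2$, with $2m$ control states and $2d$ token states. We obtain a cycle from $(\gamma,N\mathbf 1_q)$ to itself on which all $N$ tokens move and the automaton accepts. Repeat it forever.

In both cases we get a fair run satisfying $h$, since adding tokens cannot enable a disabled core process. So if the property holds for one $n>\kappa+2dK$, it holds for every $n\ge\kappa$. Thus $\kappa+2dK+1$ is a cutoff. ∎

## 6. The lower bounds

### 6.1 Commands

In both constructions $A$ runs a nondeterministic program and never returns to $\mathrm{init}_A$. The template $B$ has *places*, partitioned into *groups*, and each group has a *home* place.

A $B$-process can go from $\mathrm{init}_B$ to any home, but only while $A$ is in $\mathrm{init}_A$: these transitions forbid all other states of $A$. We call the processes that do so *tokens*. A token never leaves its group. So the group sizes are fixed once $A$ has started.

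A transition of $B$ is *open at* $\alpha$ if it forbids all states of $A$ except $\alpha$ and $\mathrm{init}_A$. The program uses the following commands. Each occurrence has its own states of $A$, and $p,q$ are places of one group.

- $\mathrm{zero}(p)$ is a transition of $A$ that forbids $p$.
- $\mathrm{flush}(p,q)$ moves all tokens from $p$ to $q$. Here $A$ enters a state at which $p\to q$ is open, and leaves it by $\mathrm{zero}(p)$.
- $\mathrm{try}(p,q)$ moves at most one token from $p$ to $q$. It uses a fresh place $z$ of the group, and $A$ visits two states $\alpha,\alpha'$. The transition $p\to z$ is open at $\alpha$ and also forbids $z$. The transition $z\to q$ is open at $\alpha'$, and $A$ leaves $\alpha'$ by $\mathrm{zero}(z)$.
- $\mathrm{reset}$ sends all tokens home. Here $A$ enters a state at which every token may go home, and leaves it when all other places are empty.

Both programs begin with a reset. This undoes any moves within groups made while $A$ was in $\mathrm{init}_A$.

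### 6.2 Theorem 2

Let $N_i=2^{2^i}$. Given a deterministic counter machine $M$ and $j$ in unary, it is EXPSPACE-hard to decide whether $M$ halts with its counters bounded by $N_j$ (see [6]). We then say that $M$ *accepts*.

We adapt Lipton's repeated squaring [10]. The obstacle is that $A$ cannot observe that a token is present. However, if $N$ tries empty places holding $N$ tokens, then every try has succeeded.

**Groups.** Each group has an intended size.

- A *register* has intended size 1 and one place for each of its values, of which there are at least two. It is written by flushes, and read by testing that all its other places are empty.
- A *counter of level $i$* has intended size $N_i$ and places $x,\bar x,x',\bar x'$, with home $\bar x$. Its value is the number of tokens in $x$. The primed places are empty between operations.

There are two counters at each level $i<j$, and one counter at level $j$ for each counter of $M$. Order the groups with the registers first, followed by the counters in order of level.

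**Scans.** A *scan* of a level-$i$ counter consists of three parts:

1. a specified first command;
2. $N_i-1$ commands, each freely chosen from $\mathrm{try}(x,x')$ and $\mathrm{try}(\bar x,\bar x')$;
3. $\mathrm{zero}(x)$, $\mathrm{zero}(\bar x)$, $\mathrm{flush}(x',x)$, $\mathrm{flush}(\bar x',\bar x)$.

A scan completes only if every token of the group is moved by a try. This gives four operations.

| First command | Assumption | Can complete exactly when | Effect |
|---|---|---|---|
| $\mathrm{try}(\bar x,x')$ | size $N_i$ | value $<N_i$ | increment |
| $\mathrm{try}(x,\bar x')$ | size $N_i$ | value $>0$ | decrement |
| $\mathrm{try}(\bar x,\bar x')$ | all tokens at home | size $\le N_i$ | none |
| do nothing | all tokens at home | size $<N_i$ | none |

For a register whose tokens are at home, the two size tests are direct. To test for size 0, test that the home is empty. To test for size at most 1, try to move one token to another place, test that the home is empty, and flush it back.

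**Counting the commands of a scan.** At level 0, parts 1 and 2 consist of just two commands. At level $i>0$, let $y_1,y_2$ be the counters of level $i-1$, both with value 0, and run:

    repeat
        increment y1
        repeat  increment y2; BODY  until zero(home of y2)
        flush y2 to its home
    until zero(home of y1)
    flush y1 to its home

At each `until`, the program either loops again or leaves through the zero test. A register marks the first execution of BODY, which performs part 1 of the scan. The later executions perform part 2.

Suppose that all registers and all counters below level $i$ have their intended sizes. By induction on $i$, these loops can be completed. Every completed execution runs BODY exactly $N_{i-1}^2=N_i$ times and leaves the lower counters at 0. Hence the operations and size tests for a group are correct whenever all earlier groups have their intended sizes.

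Implement each scan as a procedure with its own register for the return address. Calls strictly decrease the level, so no procedure is active twice at once. The templates have $O(j+|M|)$ states and can be constructed in polynomial time.

**The program.** It has two stages and a final state *done*.

1. Reset. Then check, in order, that each group has at most its intended size, and enter stage 2. From every state of stage 1, $A$ may jump to *done*.
2. Reset. Then either choose a group and check that it is smaller than intended, or simulate $M$ until it accepts. Then go to *done*. From every state of stage 2, $A$ may jump to the start of stage 2.

The state *done* has a self-loop, and every state of $B$ has a self-loop open at *done*.

The formula $\mathsf F\,\mathit{done}$ holds almost surely exactly when *done* is reachable from every reachable configuration. Consider the group sizes after $A$ has started.

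- If the first group of the wrong size is too large, stage 2 is never entered. So *done* is always reachable.
- If the first group of the wrong size is too small, stage 2 can always be restarted and finished by testing that group. So *done* is always reachable.
- If all sizes are as intended, stage 2 can be entered. From there, *done* is reachable exactly when $M$ accepts.

Let $N\ge N_j$ be the sum of the intended sizes. Then $\mathsf F\,\mathit{done}$ fails to hold almost surely if and only if $n\ge N$ and $M$ does not accept. This proves EXPSPACE-hardness. A fixed nonaccepting $M$ gives the lower bound $2^{2^j}$ on the cutoff.

If *done* is reached almost surely, then almost surely there is no deadlock. If $M$ does not accept and $n>N$, then with positive probability $A$ stays in stage 2 forever, while a process left in $\mathrm{init}_B$ is permanently disabled. So both lower bounds also hold for deadlock freedom. ∎

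### 6.3 Theorem 3

Use one group, with home $p$ and further places $p'$ and $a_i,a_i'$ for $1\le i\le j$.

Think of the pair $(a_i,a_i')$ as bit $i$ of a binary counter. Test for value 0 by $\mathrm{zero}(a_i')$, test for value 1 by $\mathrm{zero}(a_i)$, and change the value by a flush. Ripple-carry increment, blocking on overflow, takes $O(j)$ states. Starting with all $a_i'$ empty, $2^j-1$ increments are always possible. If every pair holds a token, no more are possible.

Define the following routines.

- $R_0$: repeat any number of times "increment, then $\mathrm{try}(p,p')$". Then execute $\mathrm{zero}(p)$, $\mathrm{flush}(p',p)$, and $\mathrm{flush}(a_i',a_i)$ for all $i$.
- $R_i$, for $i\ge1$: repeat "$R_{i-1}$, then $\mathrm{try}(p,a_i)$" until $\mathrm{zero}(p)$. Then execute $\mathrm{flush}(a_i,p)$.

The program is a reset followed by $R_j$. Each routine occurs once in its text, so there are $O(j)$ states. Whenever $R_i$ starts, all tokens are in $p,a_{i+1},\dots,a_j$, and a completed execution restores their distribution.

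With fewer than $2^j$ tokens, every routine can be completed.

We claim that $R_i$ cannot be completed if it starts with $a_{i+1},\dots,a_j$ all occupied and at least $2^j+i$ tokens in $p$. For $i=0$ there are too few tries to empty $p$. For $i>0$, a completed execution would contain a first successful $\mathrm{try}(p,a_i)$. After it $p$ is still occupied, so $R_{i-1}$ is executed again. Now $a_i$ is occupied and $p$ holds at least $2^j+i-1$ tokens, contradicting the induction hypothesis. In particular, $R_j$ cannot be completed with $2^j+j$ or more tokens.

It remains to force every process to become a token. Add an unguarded transition from $\mathrm{init}_B$ to a sink state *bad*. After $R_j$, let $A$ alternate between two states $u,u'$ by transitions that forbid *bad*. Give $p$ a self-loop open at $u$. Let $h=\mathsf{GF}u\wedge\mathsf{GF}u'$.

In a weakly fair run satisfying $h$, no process stays in $\mathrm{init}_B$ and none enters *bad*. So there are $n$ tokens and $R_j$ is completed, which forces $n<2^j+j$. Conversely, for $n<2^j$ there is an unconditionally fair run satisfying $h$. For both notions of fairness, every cutoff is therefore at least $2^j$. ∎

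## 7. Consequences and scope

Cutoff-based parameterized synthesis [1] relies on being able to check that a candidate template is deadlock-free in every system size. By Theorem 1, under strong fairness this is impossible already at width 2. By Theorem 2, under a random scheduler it is possible for all conjunctive guards.

Our lower bounds and undecidability results hold for closed systems, and therefore also for the open systems of [1]. Our upper bounds are proved for closed systems. We leave open the combination of a random scheduler with adversarial inputs.
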